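\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{{\bf n}}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\Length}{{\text{Length}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title[Degenerate geodesics on surfaces and Morse index]
{Degenerate geodesics on surfaces and Morse index;
Kupka-Smale metrics without bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $M^2$ be a closed orientable Riemannian surface, $K$ its curvature, and
$\gamma$ a geodesic with unit normal $\nn$. The second variation of length in
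the direction $u\,\nn$ is $\int_\gamma (u')^2-Ku^2$, and a {\it Jacobi field} is
a solution of $u''+Ku=0$. When $\gamma$ is closed, its {\it Morse index} is the
index of this form on periodic functions, and $\gamma$ is {\it degenerate} if it
has a nonzero periodic Jacobi field.

Colding and Hingston \cite{CH2} bounded the index of simple closed geodesics,
for a generic metric, provided that all limit laminations have closed ends.
They call their generic metrics Kupka-Smale. We show that for these metrics the
restriction on the ends cannot be dropped, on the sphere or on any other
surface, and that the bound already fails in codimension two.

\begin{Thm} \label{t:main}
On any $M^2$ there is a nonempty open set of two-parameter families of metrics
in which a generic family contains uncountably many Kupka-Smale metrics having
simple closed geodesics of arbitrarily large Morse index.
\end{Thm}

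For these metrics the number of simple closed geodesics of length less than $L$
can also be made to exceed any prescribed function of $L$, for arbitrarily large
$L$; see Theorem \ref{t:precise}. On a hyperbolic surface this number grows
polynomially, \cite{BS}, \cite{Mi}.

The second theorem says what must go wrong when there is no bound. Write
$K_\nn$ for the normal derivative of $K$.

\begin{Thm} \label{t:cusp}
Let $g_i\to g$ and let $\gamma_i$ be simple closed geodesics of $g_i$ whose
indices tend to infinity and which converge to a lamination $\cL$. Then some
leaf $\gamma$ of $\cL$ has a positive Jacobi field $J$ for which one of the
following holds:\\
(1) $\gamma$ is closed, $J$ is periodic, and $\int_\gamma K_\nn J^3=0$.\\
(2) $\gamma$ is noncompact, $J\to 0$ at both ends, and
$\int_\gamma K_\nn J^3=0$.\\
(3) $\gamma$ is noncompact and recurrent, and $J$ does not tend to infinity at
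either end.
\end{Thm}

As a consequence we extend the bound of \cite{CH2} beyond closed ends:

\begin{Thm} \label{t:hyp}
For a generic metric on $M^2$, the Morse index is bounded on every collection of
simple closed geodesics all of whose limit laminations have hyperbolic ends.
\end{Thm}

Here a {\it lamination} is a closed union of disjoint complete simple geodesics,
its {\it leaves}. Any sequence of simple closed geodesics has a subsequence
converging to one. The {\it ends} of a noncompact leaf are its forward and
backward limit sets. They are {\it closed} if they are closed geodesics, and
{\it hyperbolic} if the geodesic flow is uniformly hyperbolic on the unit vectors
tangent to them. For a generic metric closed ends are hyperbolic. The
laminations without closed ends constructed in \cite{CH2} lie in negative
curvature, so their ends are hyperbolic too.

A $k$-parameter family is a smooth map $\tau\mapsto g_\tau$ defined on $\RR^k$.
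Metrics and families carry the topology of smooth convergence on compact sets,
and {\it generic} means belonging to a residual set. We use the variational
form of the condition in \cite{CH2}:

\vskip2mm
\underline{Kupka-Smale metric}:\\
(1) No simple closed geodesic has a positive periodic Jacobi field.\\
(2) No noncompact simple geodesic with closed ends has a positive bounded Jacobi
field.

\vskip2mm
The proof of Theorem \ref{t:main} starts from a degenerate closed geodesic that
is shortest in its homotopy class. Such geodesics persist in two-parameter
families. We show that the geodesic is a leaf of a formal geodesic foliation.
After a small conformal change it therefore splits into two shortest geodesics,
with the annulus between them foliated by geodesics that spiral from one to the
other. Simple curves that cross this annulus after many turns are almost free to
slide along the foliation. This lets us produce, at the same time, a simple
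closed geodesic of large index and a new degenerate shortest geodesic. The
construction can then be repeated.

Theorem \ref{t:cusp} comes from an identity for three disjoint nearby geodesics.
The harmonic mean of the two separations solves the Jacobi equation up to a
negative square and a small error; the terms containing $K_\nn$ cancel. If the
middle geodesic is unstable, then the square is controlled by the error, and in
the limit this gives the cubic condition.

The first metrics without index bounds are those of \cite{CH1}. They are made by
placing infinitely many bumps on a surface of revolution with two equal necks,
and we borrow from there the idea of laying the strands of a twisted curve over
bumps. Perturbing degenerate periodic orbits repeatedly and then applying Baire's
theorem is a familiar scheme in dynamics; see \cite{GST}, \cite{Ka}, \cite{Be},
and also \cite{GT}, where separatrices are made to coincide by a smooth
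perturbation. Our identity is a relative of the Schwarzian derivative as used in
\cite{Si} and \cite{He}. The interest in index bounds goes back to a question of
Pitts and Rubinstein \cite{PiRu} on minimal tori. For minimal spheres, Qiu and
Yin \cite{QY} recently found an open set of metrics on ${\bf RP}^3$ whose lifts
have no bound.

We do not decide whether a single generic metric on the sphere has an index
bound. Theorem \ref{t:hyp} reduces that question to laminations whose ends are
not hyperbolic. In the other direction, Proposition \ref{p:main} shows that a
positive answer would force the metrics with a degenerate shortest geodesic, in
the sense of Section \ref{s:deg}, to be nowhere dense.

\vskip2mm
Geodesics are parameterized by arclength. We often use the Harnack inequality:
if $y>0$ and $|y''|\le Cy$ within distance one of a point, then $|y'|\le C'y$ at
that point.

\section{Disjoint geodesics on surfaces} \label{s:disj}

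In this section $g_i$ and $\gamma_i$ are as in Theorem \ref{t:cusp}, and all
constants are independent of $i$.

\begin{Lem} \label{l:flank}
Given $\epsilon>0$, for $i$ large there is an interval $I$ such that $\gamma_i$
has a nonzero Jacobi field $u$ vanishing at both endpoints of $I$. Moreover, over
the $1$-neighborhood of $I$ there are two geodesics which are the normal graphs
of functions $-a$ and $b$ with $0<a,b<\epsilon$.
\end{Lem}

\begin{proof}
If $\gamma_i$ has index $N$, then its index with one point held fixed is at least
$N-1$. Hence the zeroes of a Jacobi field bound at least $N-1$ intervals in one
period. Their lengths are bounded below by Sturm comparison.

Call $t$ {\it exposed} if one of the two normal segments of length $\epsilon/2$
from $\gamma_i(t)$ does not meet $\gamma_i$ again. Disjoint geodesics that pass
close to each other are nearly parallel. So when three strands of $\gamma_i$ pass
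through a ball of radius much less than $\epsilon$, the middle one is not exposed
there. Covering $M$ by such balls, we see that the exposed times lie in a number
of unit intervals that depends only on $\epsilon$. For $N$ large, one of our
intervals therefore has no exposed time in its $1$-neighborhood. Over that
neighborhood the nearest strand on each side varies continuously, and these
strands are the two graphs.
\end{proof}

On $I$ set
\[
p=\frac{a'}a\,,\qquad q=\frac{b'}b\,,\qquad \phi=\frac{ab}{a+b}\,,\qquad
G=\frac{\phi'}{\phi}\,,\qquad \kappa=\frac{q-p}{a+b}\,.
\]

\begin{Lem} \label{l:ident}
The functions $p$, $q$, $G$ are bounded, $|p-G|+|q-G|\le 2\epsilon|\kappa|$, and
\begin{align}
G'+G^2+K&=ab\,\big(-2\kappa^2+O(1)\big)\,, \label{e:G}\\
\kappa'+3G\kappa+\tfrac12K_\nn&=O\big(\epsilon\,(1+\kappa^2)\big)\,.
\label{e:kappa}
\end{align}
\end{Lem}

\begin{proof}
In Fermi coordinates the metric is $f^2dt^2+dy^2$, where
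$f=1-Ky^2/2-K_\nn y^3/6+O(y^4)$. A geodesic graph satisfies
$y''=ff_y+2(f_y/f)(y')^2+(f_t/f)y'$. The Harnack inequality bounds $p$ and $q$,
and therefore
\begin{equation} \label{e:ab}
\frac{a''}a=-K+\tfrac12K_\nn\, a+O(a^2)\,,\qquad
\frac{b''}b=-K-\tfrac12K_\nn\, b+O(b^2)\,.
\end{equation}
Put $\theta=b/(a+b)$. Then $G=\theta p+(1-\theta)q$ and
$\theta'=\theta(1-\theta)(q-p)$. Differentiating,
\[
G'+G^2=\theta\,\frac{a''}a+(1-\theta)\,\frac{b''}b
-2\theta(1-\theta)(q-p)^2\,.
\]
Since $\theta a=(1-\theta)b$, the terms with $K_\nn$ cancel when we substitute
\eqref{e:ab}. Also $\theta a^2+(1-\theta)b^2=ab$ and
$\theta(1-\theta)(q-p)^2=ab\,\kappa^2$. This gives \eqref{e:G}. By \eqref{e:ab}
again,
\[
\kappa'=-\tfrac12K_\nn+O(a+b)-\kappa\,\Big(p+q+\frac{a'+b'}{a+b}\Big)\,.
\]
Each of the three terms in the last bracket is within
$|q-p|\le2\epsilon|\kappa|$ of $G$, and \eqref{e:kappa} follows.
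\end{proof}

\section{The obstruction to Morse index bounds} \label{s:obs}

\begin{proof}
(of Theorem \ref{t:cusp}).
Apply Lemma \ref{l:flank} with $\epsilon=\epsilon_i\to0$ and set $\rho=u^2ab$.
Integration by parts gives $\int_I(u'-Gu)^2=\int_I(G'+G^2+K)\,u^2$. So by
\eqref{e:G}
\begin{equation} \label{e:key}
\int_I(u'-Gu)^2+2\int_I\kappa^2\rho\le C\int_I\rho\,.
\end{equation}
Since $\rho'-4G\rho=2ab\,u\,(u'-Gu)+(p+q-2G)\rho$, the Cauchy-Schwarz inequality
and \eqref{e:key} yield
\begin{equation} \label{e:rho}
\int_I|\rho'-4G\rho|\le C\epsilon\int_I\rho\,.
\end{equation}

Push the probability measure proportional to $\rho\,dt$ forward to
$T_1M\times\RR^2$ by $t\mapsto(\gamma_i',G,\kappa)$. By \eqref{e:key} a
subsequence of these measures converges to a probability measure $\nu$ with
$\int\kappa^2d\nu<\infty$. The support of $\nu$ lies over the vectors tangent to
$\cL$, and $G$ is bounded on it. Let $V$ be the vector field that acts by the
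geodesic flow on $T_1M$ and by
\[
G'=-K-G^2\,,\qquad \kappa'=-3G\kappa-\tfrac12K_\nn\,.
\]
Cut off the first right hand side for large $|G|$, away from the support of
$\nu$, so that $V$ has a complete flow $\Phi_t$. If $f$ is smooth with compact
support, then $\int_I(f\rho)'=0$. By Lemma \ref{l:ident} and \eqref{e:rho} this
becomes $\int(Vf+4Gf)\,d\nu=0$ in the limit. Hence, with
$J_z(t)=\exp\int_0^tG(\Phi_sz)\,ds$,
\begin{equation} \label{e:conf}
\int f(\Phi_tz)\,J_z(t)^4\,d\nu(z)=\int f\,d\nu\qquad\text{for all }t\,.
\end{equation}
In particular the support of $\nu$ is invariant. Each of its points thus
determines a leaf $\gamma$, a positive Jacobi field $J$, and a function $\kappa$
with
\begin{equation} \label{e:cubic}
(J^3\kappa)'=-\tfrac12K_\nn J^3\,.
\end{equation}
By \eqref{e:conf} with $f=1+\kappa^2$ and Fatou's lemma, almost every point
satisfies
\begin{equation} \label{e:liminf}
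\liminf_{t\to\pm\infty}J^4(1+\kappa^2)<\infty\,.
\end{equation}
The points lying over nonrecurrent vectors are covered by countably many Borel
sets $U$, in each of which every orbit spends time at most one. By
\eqref{e:conf},
\[
\int_U\int_\RR J^4(1+\kappa^2)\,dt\,d\nu\le\int(1+\kappa^2)\,d\nu\,.
\]
So we can choose a point that satisfies \eqref{e:liminf} and for which either
$\gamma$ is recurrent or $\int_\RR J^4(1+\kappa^2)\,dt<\infty$.

In the latter case $J\to0$ at both ends, because $|J'|\le CJ$. Then $J^3\kappa$
is square integrable with bounded derivative, so it also tends to $0$. Now
\eqref{e:cubic} gives (2), the integral being an improper one.

If $\gamma$ is closed, then it is stable, since $J>0$. It cannot be strictly
stable, for then $J$ would tend to infinity at one end. So it has a positive
periodic Jacobi field, and every positive Jacobi field is a multiple of this one.
By \eqref{e:cubic}, $J^3\kappa$ changes by $-\frac12\int_\gamma K_\nn J^3$ in each
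period, and \eqref{e:liminf} gives (1). The remaining case is (3).
\end{proof}

A leaf as in (3) is contained in one of its own ends. That end is not hyperbolic,
since otherwise $(J,J')$ would grow exponentially in at least one direction.
Hence:

\begin{Cor}
Suppose that the ends of all recurrent noncompact simple geodesics of $g$ are
hyperbolic, and that $g$ has no simple geodesic as in (1) or (2). Then a single
bound holds for the indices of all simple closed geodesics of all metrics near
$g$.
\end{Cor}

Thus a failure of the Kupka-Smale condition does not by itself destroy the
bound. The cubic integral has to vanish as well.

\section{Genericity of Kupka-Smale metrics} \label{s:gen}

Let $\cB_N$ be the set of metrics having a simple geodesic $\gamma$ with a
positive Jacobi field $J$ of one of two kinds. In the {\it first kind}, $\gamma$
and $J$ are periodic with period at most $N$. In the {\it second kind},
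\begin{equation} \label{e:decay}
J(t')\le N\,e^{-|t'-t|/N}J(t)\qquad\text{whenever }0\le t\le t'
\text{ or }t'\le t\le0\,.
\end{equation}
We call $\gamma$ and $\gamma'(0)$ {\it bad}. By the Harnack inequality a limit of
bad vectors of one kind, for converging metrics, is bad of that kind. So $\cB_N$
is closed.

A bounded positive Jacobi field on a geodesic with hyperbolic ends satisfies
\eqref{e:decay} for some $N$. The closed ends of a simple geodesic are stable,
\cite{CH2}, so they are hyperbolic unless they have a positive periodic Jacobi
field. Hence every metric outside $\cup_N\cB_N$ is Kupka-Smale.

A simple closed geodesic $c$ with a positive periodic Jacobi field has no
conjugate points. So, for every nearby metric, each point $y$ of a short
transversal is the base point of a unique geodesic loop near $c$. The length
$W(y)$ of this loop is smooth in $y$ and in the metric. The closed geodesics near
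$c$ are the critical points of $W$, and they are degenerate exactly when $W''=0$.

\begin{Pro} \label{p:KS}
Let $\sigma$ be empty or a simple closed geodesic of $g$ of length greater than
$N$. Then $g$ is a limit of conformal metrics that lie outside $\cB_N$ and agree
with $g$ on a fixed neighborhood of $\sigma$.
\end{Pro}

\begin{proof}
Let $\gamma$ be bad. Take a small ball $B$ centered on $\gamma$ with closure
disjoint from $\sigma$, and a function $\psi$ supported in $B$ with
$\int J\,\nn(\psi)\ne0$, the integral being over the arc of $\gamma$ through the
center. We will find a neighborhood of $\gamma'(0)$ such that, for every $g'$
near $g$ and almost every small $s$, the metric $e^{2s\psi}g'$ has no bad vector
of the same kind in that neighborhood. This is enough. Indeed, the bad vectors
form a compact set, and having none in a given compact set is an open condition
on the metric, so finitely many successive perturbations remove them all.

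For the first kind, nearby bad geodesics go once around $\gamma$, because they
are simple. Since $\partial_sW'(0)$ is a nonzero multiple of $\int J\,\nn(\psi)$,
the claim follows from Sard's theorem.

Now let $\gamma$ be of the second kind; it is not closed. If $B$ is small, then
nearby bad geodesics of nearby metrics pass through $B$ only once. Otherwise
there would be bad $\gamma_i\to\gamma$ and times $t_i\to\pm\infty$ with
$\gamma_i(t_i)$ tending to the center of $B$. As $\gamma_i$ is simple, its tangent
line at $t_i$ tends to that of $\gamma$. Then $J_i(t_i+\cdot)/J_i(t_i)$ gives in
the limit a Jacobi field on $\gamma$ that decays at one end and grows at the
other. This is impossible, since the Wronskian shows that it is a multiple of
$J$.

So the two halves of such a bad geodesic outside $B$ are geodesics of $g'$,
whatever $s$ is. On the forward half, \eqref{e:decay} shows that the Jacobi
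fields $J$ and $J\int J^{-2}$ give a uniformly hyperbolic splitting, and likewise
on the backward half. By the Hadamard-Perron theorem, \cite{KH}, the halves have
a stable curve $Y^+$ and an unstable curve $Y^-$ in local sections just after and
just before $B$, with uniform size and $C^2$ bounds. There are also
$\epsilon,c>0$ with the following property. If two such halves stay
$\epsilon$-close for time $T$, then the initial point and the stable (or
unstable) direction of one are within $\eta=e^{-cT}$ of a point and the tangent
line of the curve of the other.

Next we count as in \cite{BS}. Fix a triangulation by convex geodesic triangles
of diameter much less than $\epsilon$. A simple geodesic segment of length $T$,
moved slightly off the vertices, crosses at most $CT$ edges. Its sequence of
triangles is determined by the number of its arcs at each corner and by the
positions of its ends among these arcs. So there are only polynomially many such
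sequences. Accordingly, the bad geodesics under consideration, for all small
$s$, fall into polynomially many classes, within each of which both halves stay
$\epsilon$-close for time $T$.

Fix the curves $Y^\pm$ of one member of a class. Let $\Delta(x,s)$ be the signed
distance to $Y^+$ of the image of $x\in Y^-$ under the flow of $e^{2s\psi}g'$. By
the choice of $\psi$, $\partial_s\Delta$ is bounded away from zero in a fixed
neighborhood. Hence $\{\Delta=0\}$ is a graph $s=h(x)$ with uniform $C^2$ bounds.
Along a bad geodesic the stable and unstable directions agree. So if the class
has a member with parameter $s$, then $|s-h(x)|+|h'(x)|\le C\eta$ for some $x$.
Dividing $Y^-$ into intervals of length $\sqrt\eta$ shows that these $s$ have
measure at most $C\sqrt\eta$. Sum over the classes and let $T\to\infty$.
\end{proof}

\begin{proof}
(of Theorem \ref{t:hyp}).
By Proposition \ref{p:KS}, a generic metric lies outside $\cup_N\cB_N$. For such
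a metric and a lamination with hyperbolic ends, all three cases of Theorem
\ref{t:cusp} are impossible.
\end{proof}

\section{Degenerate shortest geodesics} \label{s:deg}

Fix a sphere with four holes $F\subset M$, and let $\tilde F$ be its universal
cover. In this section $\partial F$ is strictly convex and homotopies take place
in $F$. A simple closed curve is {\it essential} if it has two holes on each
side. A curve is {\it shortest} if it minimizes length in its homotopy class.
Shortest curves in an essential class are simple closed geodesics, \cite{FHS}.

We call a metric {\it degenerate} if $\partial F$ is strictly convex and some
shortest essential curve $c$ is degenerate. Then $c$ has a positive periodic
Jacobi field, and $W'=W''=W'''=0$ at $c$ because $W$ has a minimum there. We call
$c$ a {\it cusp} if, in addition, $W''''>0$ and $c$ is the only shortest curve in
its class.

The following goes back to Morse \cite{Mo}. It implies that shortest essential
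curves lift to length minimizing lines in $\tilde F$.

\begin{Lem} \label{l:loops}
Let $\hat F$ be the annular cover of an essential class, $\ell$ the length of its
shortest curves, and $T\subset\hat F$ a neighborhood of the union of their closed
lifts. There is $\mu>0$ such that each closed curve $\sigma\subset\hat F$ of
degree $k$ satisfies
$\Length(\sigma)\ge k\ell+\mu\,\Length(\sigma\setminus T)$.
\end{Lem}

\begin{proof}
Put $\sigma$ in general position and cut it into simple loops. These have degree
$0$ or $\pm1$, so at least $k$ of them have degree one. A loop of degree one has
length at least $\ell$, and by compactness at least $\ell+\delta$ unless it lies
in $T$. Take $\mu=\delta/(\ell+\delta)$.
\end{proof}

A {\it spiral annulus} is an annulus $A\subset F$ with the following two
properties. Its boundary curves $c^+$ and $c^-$ are the only shortest curves in
an essential class. Near $A$ there is a closed $1$-form $\alpha$ of unit length
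whose dual vector field $X$ has $c^+$ as a hyperbolic attracting orbit, $c^-$ as
a hyperbolic repelling orbit, and no other closed orbit in $A$. The other orbits
in $A$, which we call {\it leaves}, are then geodesics spiraling from $c^-$ to
$c^+$. The multipliers of $X$ at $c^+$ and $c^-$ are written $1/\lambda_+$ and
$\lambda_-$, so that $\lambda_\pm>1$.

\begin{Lem} \label{l:spiral}
A degenerate metric $g$ is a limit of conformal metrics with a cusp, and also of
conformal metrics with a spiral annulus.
\end{Lem}

\begin{proof}
Let $c$ be shortest and degenerate, with length $\ell$ and positive periodic
Jacobi field $J$. Starting from Fermi coordinates $(s,r)$, put
$t=s+J'r^2/(2J)$ and $y=r/J$. The Jacobi equation gives
\[
|dt|^2=1+P(t)y^3+O(y^4)\,,\quad \langle dt,dy\rangle=O(y^3)\,,\quad
|dy|^2=J^{-2}+O(y)\,.
\]
The curve $y=\text{const}$ has length $\ell-\frac12y^3\int P+O(y^4)$, so
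$\int P=0$. Choose a periodic $E$ with $2E'=-P$ and $\int EJ^{-2}=0$, and a
periodic $\beta$ with $\beta'=-3EJ^{-2}$. Replace $t$ by $t+Ey^3$ and $y$ by
$y+\beta y^2$. Then the last two expansions still hold, and
\[
|dt|^2=1-Q(t)y^4+O(y^5)\,.
\]
As before, $\int Q\ge0$. Multiply $g$ by a function close to $1$ that equals
$1+\delta y^4$ near $c$ and exceeds $1$ off $c$. Now $\int Q>0$, and $c$ is a cusp.

We look for a formal series $S=\zeta y^3+\sum_{k\ge4}S_k(t)y^k$, with $\zeta$
constant and $S_k$ periodic, such that $|dt+dS|^2=1$. The coefficients of $y^4$
and of $y^{k+1}$, $k\ge4$, give
\[
2S_4'+9\zeta^2J^{-2}=Q\,,\qquad 2S_{k+1}'+6k\zeta J^{-2}S_k=R_k\,,
\]
where $R_k$ depends only on $\zeta,S_4,\dots,S_{k-1}$. The first equation has a
periodic solution for a unique $\zeta>0$. Each equation determines the new
coefficient up to a constant, and since $\zeta\ne0$ this constant can be chosen
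so that the next equation has a periodic solution. By Borel's lemma there is then
a smooth closed form $\alpha_0=dt+dS$ for which $|\alpha_0|^2-1$ vanishes to
infinite order along $c$.

Let $\chi$ be a cutoff function equal to $1$ near $0$, and put
\[
g_1=\big(1+\chi(y/\delta)\,(|\alpha_0|_g^2-1)\big)\,g\,.
\]
Then $g_1\to g$ as $\delta\to0$, and $\alpha_0$ has unit length near $c$ for
$g_1$. The form $dt+d(S_4y^4)$ has squared length
$1-9\zeta^2J^{-2}y^4+O(y^5)$ for $g_1$, uniformly in $\delta$. So $c$ is the only
shortest curve of $g_1$ in a fixed neighborhood of $c$. For $\delta$ small it is
the only one in its class, since shortest curves of $g_1$ converge to $c$.

Fix $\delta$ and put $\alpha=\alpha_0-\epsilon\,dy$. Multiply $g_1$ by a function
that equals $|\alpha|^2_{g_1}$ on a fixed small neighborhood of $c$ and tends to
$1$ as $\epsilon\to0$. In the new metric $\alpha$ has unit length on that
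neighborhood, and the orbits of $X$ satisfy
\[
dy/dt=J^{-2}(3\zeta y^2-\epsilon)+O(|y|^3+\epsilon|y|)\,.
\]
This is a saddle-node bifurcation. For small $\epsilon>0$ there are exactly two
closed orbits near $c$, both hyperbolic, one attracting and one repelling. The
shortest curves lie in the neighborhood, where their length is at least
$\int\alpha=\ell$, with equality only for closed orbits of $X$. So the two closed
orbits bound a spiral annulus.
\end{proof}

For the rest of this section $g$ has a spiral annulus. Choose a closed
transversal $\Gamma$ to $X$ in the interior of $A$. Parameterize it by
$\theta\in\RR/\ZZ$, in the direction in which $X$ runs along $c^\pm$, and label
the leaves by $\theta$. The curve $\Gamma$ cuts $F$ into two pairs of pants
$F^\pm\supset c^\pm$.

Choose lifts $\Gamma_1$, $\Gamma_2$ of $\Gamma$ on the boundary of one lift
$\tilde F^+$ of $F^+$, so that the paths from $\Gamma_1(\theta_1)$ to
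$\Gamma_2(\theta_2)$ represent a simple arc separating the two holes of $F^+$
exactly when $0<\theta_2-\theta_1<1$. These paths all cross a compact arc $S$,
which is a lift of an arc joining the two holes. Let $A_i\supset\Gamma_i$ be the
lift of $A$ and $c_i\subset\partial A_i$ the lift of $c^+$.

Let $u$ be a primitive of $\alpha$ on $A_i$, normalized so that
$U(\theta)=u(\Gamma_i(\theta))$ is the same for $i=1,2$. The strip $A_i$ is
bounded by minimizing lines, so $u$ is $1$-Lipschitz for the distance $d$ of
$\tilde F$. Extend it by $u_i(z)=\inf_{x\in A_i}\{u(x)+d(x,z)\}$, and set
\[
w^+(\theta_1,\theta_2)=d\big(\Gamma_1(\theta_1),\Gamma_2(\theta_2)\big)
+U(\theta_1)+U(\theta_2)-\min_S(u_1+u_2)\ \ge\ 0\,.
\]
For a metric $g'\ge g$, define $w^+_{g'}\ge w^+$ by changing only the distance in
the first term. We think of a shortest path from $\Gamma_1(\theta_1)$ to
$\Gamma_2(\theta_2)$ as two {\it halves}, running from $\Gamma_i(\theta_i)$ to $S$.

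\begin{Lem} \label{l:conv}
Consider a sequence of pairs $(\theta_1,\theta_2)$ and of metrics $g'\ge g$ that
converge to $g$ and equal $g$ outside a fixed compact subset of the interior of
$A$. Then $w^+_{g'}\to0$ if and only if $\theta_1,\theta_2\to-\infty$.

In that case, each half of a shortest path first follows the leaf through its
initial point. It then stays in any given neighborhood of $c_i$ until it is at a
bounded distance from $S$. Near $S$ a subsequence converges to a minimizing line
$\eta$ that is asymptotic to $c_1$ and $c_2$ and crosses neither.
\end{Lem}

\begin{proof}
For $z\in S$ the infimum defining $u_i(z)$ can be taken over $c_i$. For fixed
$x\in c_i$, following the leaf until it is close to $c_i$ shows that
$U(\theta)+d_{g'}(\Gamma_i(\theta),x)\to u(x)$ as $\theta\to-\infty$. So
$w^+_{g'}\to0$ if $\theta_1,\theta_2\to-\infty$.

Suppose that $w^+_{g'}\to0$. Then the length of each half exceeds the increase of
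$u_i$ along it by $o(1)$. So its initial direction tends to $X$, and it follows
the leaf for a longer and longer time. As $u_i$ is bounded on $S$, this forces
$U(\theta_i)\to-\infty$.

Close up the half in $\hat F$ by a path of bounded length. By Lemma
\ref{l:loops}, it has bounded length outside any neighborhood of $c^+\cup c^-$. It
crosses $c_i$ only once, so it comes $\delta$-close to $c_i$ within a bounded
distance of $S$. It also does so within a bounded distance of its initial point.
Between these two places it is a minimizing segment with endpoints $\delta$-close
to $c_i$. By Lemma \ref{l:loops} again, its length outside a given neighborhood
of $c^+\cup c^-$ is $O(\delta)$, so it stays close to $c_i$. Finally, $u_i$
increases at unit rate both along $c_i$ and along the corresponding half of
$\eta$, so these do not cross.
\end{proof}

In particular, for $\theta_1,\theta_2$ very negative the shortest paths lie in
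$\tilde F^+$. Two of them cross at most once, hence not at all if their endpoints
are unlinked. So they project to {\it disjoint simple arcs} whenever the
intervals $[\theta_1,\theta_2]$ are strictly nested and have length less than one.

We may assume that $\eta$ is the only minimizing line with its ends, and that it
has no nonzero bounded Jacobi field. To arrange this, multiply $g$ by $1+\varphi$,
where $\varphi\ge0$ is small and supported near the image of $S$. Choose
$\varphi$ to vanish on the image of $\eta$ and nowhere else close to the image of
$S$, with positive second normal derivative somewhere on $\eta$. Then $\eta$ is
still minimizing. Any other line with the same ends was at least as long as
$\eta$ between distant points, up to $o(1)$, and has now become definitely
longer. The second variation of $\eta$ was nonnegative and has gained a positive
term, so it does not vanish on a decaying Jacobi field. As $c^+$ is hyperbolic,
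bounded Jacobi fields on $\eta$ decay, so there are none.

Let $r$ be the signed distance from $\Gamma$ along the leaves, and fix a smooth
$\beta\ge0$ supported in $(0,1)$ with $\int\beta=1$. For a smooth function
$\psi\ge0$ on $\RR/\ZZ$, put
\[
g_m=\big(1+\lambda_+^{-m}\,\psi(\theta)\,\beta(r)\big)^2g\,.
\]

\begin{Lem} \label{l:asym}
There are constants $b_1,b_2>0$ with $1<b_1/b_2<\lambda_+$, and a function $e_+$
with $e_+'>0$ and $e_+(\theta+1)=\lambda_+e_+(\theta)$, such that the following
holds. For $(\theta_1,\theta_2)$ in a compact set and $m$ large, the shortest path
of $g_m$ from $\Gamma_1(\theta_1-m)$ to $\Gamma_2(\theta_2-m)$ is unique and
depends smoothly on its endpoints. Moreover,
\begin{equation} \label{e:asym}
\lambda_+^m\,\partial_iw^+_{g_m}(\theta_1-m,\theta_2-m)\ \to\
b_i\,e_+'(\theta_i)+\psi'(\theta_i)
\end{equation}
smoothly in $\theta_1,\theta_2$ and in any finite number of parameters on which
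$\psi$ depends.
\end{Lem}

\begin{proof}
Write $\lambda=\lambda_+$ and $s=\lambda^{-m}$. The Poincar\'e map of the geodesic
flow at $c^+$ is area preserving and hyperbolic. By Sternberg's theorem,
\cite{St}, \cite{BLW}, for any $k$ there are $C^k$ coordinates in which it is
\[
(p,q)\mapsto\big(p/\Lambda(pq),\ q\,\Lambda(pq)\big)\,,\qquad\Lambda(0)=\lambda\,.
\]
The leaves lie on $q=0$. Take $q>0$ on the branch of $p=0$ that lies outside $A$.
Let $\Sigma_j$, $j\in\ZZ$, be the successive lifts of the section along $c_i$,
numbered in the same way for $i=1,2$. Choose the numbering so that both halves of
$\eta$ are in the chart at $\Sigma_j$ for $j\le0$, and let $(0,b_i)$ be their
positions at $\Sigma_0$. Following a geodesic near $\eta$ and reversing its
direction gives a local diffeomorphism $H$ with $H(0,b_1)=(0,b_2)$. Since $\eta$
has no bounded Jacobi field, $H$ maps $\{p=0\}$ transversally to $\{p=0\}$.

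Parameterize the unit vectors $v$ near $X$ along $\Gamma$ by $\theta$ and
$\xi=U'(\theta)-\langle v,\Gamma'(\theta)\rangle$. By the first variation formula,
the initial vectors of a shortest path have $\xi_i=\partial_iw^+_{g_m}$. The
geodesic of $g_m$ with data $(\theta,\xi)$ meets a fixed, sufficiently distant
$\Sigma_j$ at a point with
\[
q=\lambda^jR(\theta)\,\big(\xi-s\,\psi'(\theta)\big)+O(\xi^2+s^2)\,,
\]
where $R\ne0$ and $R(\theta+1)=R(\theta)/\lambda$. To see the term in $s$, note
that $q=0$ when the geodesic meets a level set of $u$ beyond the support of
$\beta$ orthogonally. The distance from $\Gamma(\theta)$ to that level set is
$\text{const}-U(\theta)+s\psi(\theta)+O(s^2)$.

Now start at $\theta-m$ with $\xi=s\,x$, $x$ bounded. Then $pq=O(s)$, so
$\Lambda(pq)^m/\lambda^m\to1$. Hence the position at $\Sigma_0$ converges, with
derivatives, to $\big(0,R(\theta)(x-\psi'(\theta))\big)$. Two such halves form a
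geodesic when their positions correspond under $H$. By transversality the
limiting equation has the nondegenerate solution
\[
x_i=b_i/R(\theta_i)+\psi'(\theta_i)\,.
\]
The implicit function theorem gives a locally unique solution for large $m$,
converging to this one with derivatives. By Lemma \ref{l:conv} and the uniqueness
of $\eta$, every shortest path stays in the chart up to $\Sigma_0$ and arrives
near $(0,b_i)$, so it is this solution. This proves \eqref{e:asym} with
$e_+(\theta)=\int_{-\infty}^\theta 1/R$. Since $w^+\ge0$ and $w^+\to0$, we have
$R>0$.

Finally, take $\theta_1<\theta_2<\theta_1+1$ and identify $A_1$ with $A_2$. The
first half, the second half, and the translate of the first half by one turn are
disjoint. Their positions at $\Sigma_0$ are therefore ordered, which gives
$b_1\ge b_2\ge b_1/\lambda$. Equality would make the image of $\eta$ coincide with
itself traversed backwards, and this is impossible.
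\end{proof}

The same discussion applies to $F^-$, with $X$, $U$ and the direction of $\theta$
reversed. It gives a function $w^-\ge0$, which tends to $0$ as
$\theta_1,\theta_2\to+\infty$, and
\begin{equation} \label{e:asym-}
\lambda_-^m\,\partial_iw^-(\theta_1+m,\theta_2+m)\to a_i\,e_-'(\theta_i)\,.
\end{equation}
Here $a_i>0$, $1<a_2/a_1<\lambda_-$, $e_-'<0$, and
$e_-(\theta+1)=e_-(\theta)/\lambda_-$. Integrating \eqref{e:asym} and
\eqref{e:asym-} along the diagonal direction shows that, on the strip
$0\le\theta_2-\theta_1\le1$,
\begin{equation} \label{e:size}
w^\pm\ \text{ is comparable to }\ \lambda_\pm^{\pm\theta_1}\qquad\text{as }
\theta_1\to\mp\infty\,.
\end{equation}

\section{Kupka-Smale metrics without Morse index bounds;
Theorem \ref{t:main}} \label{s:main}

Fix any function $\Theta:\RR_+\to\RR_+$. Let $\cG_N$ be the set of metrics with
the following three properties:\\
a) There is a nondegenerate simple closed geodesic of index at least $N$.\\
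b) For some $L\ge N$ there are more than $\Theta(L)$ nondegenerate simple closed
geodesics of length less than $L$.\\
c) The metric is not in $\cB_N$.\\
This set is open.

\begin{Pro} \label{p:main}
Every degenerate metric is a limit of conformal metrics that lie in $\cG_N$ and
have a cusp.
\end{Pro}

\begin{proof}
By Section \ref{s:deg} we may assume that $g$ has a spiral annulus and that
\eqref{e:asym} and \eqref{e:asym-} hold.

\vskip1mm
{\it A new degenerate shortest geodesic.}
Join the arc in $F^+$ with data $(\theta_1,\theta_2)$ to the arc in $F^-$ with
data $(\theta_1+n,\theta_2+n)$. This defines an essential class $c_n$. Since
$U(\theta+n)=U(\theta)+n\ell$, its shortest curves for $g_m$ correspond to the
minima on $\RR^2$ of
\[
\Phi_n(\theta_1,\theta_2)=w^+_{g_m}(\theta_1,\theta_2)
+w^-_{g_m}(\theta_1+n,\theta_2+n)\,.
\]
Choose a sequence $n\to\infty$ and integers $m=m(n)$ so that
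$\lambda_+^m\lambda_-^{m-n}$ converges to some $\omega\in(0,\infty)$.

Evaluating near $(-m,-m)$ shows that $\min\Phi_n\le C\lambda_+^{-m}$. By Lemma
\ref{l:conv}, a shortest curve therefore meets $\Gamma$ just twice, and its arc in
$F^-$ does not see the perturbation. The curve is simple, so
$0<\theta_2-\theta_1<1$. By \eqref{e:size} and $w^\pm_{g_m}\ge w^\pm$, the numbers
$\theta_i+m$ stay bounded. On compact sets, up to additive constants,
\begin{equation} \label{e:limit}
\lambda_+^m\,\Phi_n(\theta_1-m,\theta_2-m)\to
\sum_{i=1}^2(\Psi_i+\psi)(\theta_i)\,,\qquad
\Psi_i=b_ie_++\omega\,a_ie_-\,,
\end{equation}
and the convergence is smooth.

The perturbation $\psi$ acts on both strands, so we have to know that they can be
separated. A critical point of $\Psi_i$ is a solution of
$-e_+'/e_-'=\omega a_i/b_i$. The left side is multiplied by $\lambda_+\lambda_-$
when $\theta$ increases by one, whereas
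\[
1<\frac{a_2/b_2}{a_1/b_1}<\lambda_+\lambda_-\,.
\]
Let $z_i$ be a global minimum point of $\Psi_i$. It follows that $z_1\ne z_2$
modulo $\ZZ$, and that $z_i$ is the only critical point of $\Psi_i$ in
$\{z_1,z_2\}+\ZZ$.

First take $\psi\ge0$ vanishing exactly on $\{z_1,z_2\}+\ZZ$, with $\psi''>0$
there. Then $z_i$ is the unique minimum point of $\Psi_i+\psi$, and it is
nondegenerate. Next increase $\psi$ near $z_1$, strictly at $z_1$, so that
$\Psi_1+\psi$ equals $\text{const}+(\theta-z_1)^4$ near $z_1$ and still has its
only minimum there. Finally add $\mu_1(\theta-z_1)+\mu_2(\theta-z_1)^2$, cut off
to the region near $z_1$ where $\psi>0$, with $\mu_1,\mu_2$ as small parameters.

For large $n$, minimize the left side of \eqref{e:limit} in $\theta_2$ near $z_2$.
This leaves a smooth function of $(\theta_1,\mu_1,\mu_2)$. By the implicit
function theorem its first three derivatives in $\theta_1$ vanish at a point that
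tends to $(z_1,0,0)$. Its fourth derivative is positive nearby. For these values
of $\mu_1,\mu_2$, this point therefore gives the global minimum of $\Phi_n$, and
the minimum is degenerate.

We have found metrics $g_m\to g$ with degenerate shortest curves $\gamma_n$, whose
lengths tend to infinity. On compact subsets of the interior of $A$, the
$\gamma_n$ converge to the leaves $z_1$ and $z_2$.

\vskip1mm
{\it A geodesic of large index.}
Choose $\vartheta_1<\dots<\vartheta_{2N}<\vartheta_{2N+1}=\vartheta_1+1$,
different from $z_1$ and $z_2$ modulo $\ZZ$. Around the points
$\Gamma(\vartheta_j)$ take small flow boxes of $X$ that miss the leaves $z_1$,
$z_2$ and have no leaf in common. For $1\le j\le N$ and $k$ large, take the
shortest arcs of $g$ with data
\[
(\vartheta_j-k,\ \vartheta_{2N+1-j}-k)\ \text{ in }F^+\,,\qquad
(\vartheta_{j+1}+k,\ \vartheta_{2N+2-j}+k)\ \text{ in }F^-\,.
\]
They are simple and disjoint. They pair the endpoints by $j\mapsto1-j$ and
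$j\mapsto3-j$ modulo $2N$, so together they form a single simple closed curve.
As $k\to\infty$, its $2N$ strands converge to the leaves $\vartheta_j$. Round off
the corners with a cutoff function. This gives a smooth simple closed curve
$\sigma$ whose geodesic curvature $k_\sigma$ is supported near the centers of the
boxes and tends to zero smoothly.

In Fermi coordinates $(t,y)$ of $\sigma$ in each box, put
\[
f=\delta\,\chi(t)\,\chi_1(y)+y\,k_\sigma(t)\,\chi_2(y)\,.
\]
Here $\chi,\chi_1,\chi_2\ge0$ are bump functions with
$\chi_1(0)=\chi_2(0)=1$ and $\chi_1'(0)=0$. We choose them so that the second term
is supported where $\chi\chi_1\ge1/2$. Then $\sigma$ is a geodesic of $e^{2f}g$,
and $f\ge0$ for $k$ large.

On each leaf the foliation gives a positive Jacobi field $Y$ that decays
exponentially at both ends, so $\int(Y')^2-KY^2=0$. In the limit $k\to\infty$, the
second variation for $e^{2f}g$ in the direction $Y$ is thus
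\[
\delta\int\chi\,\big((Y')^2-KY^2+\chi_1''(0)\,Y^2\big)+O(\delta^2)\,.
\]
This is negative if $\chi_1''(0)$ is chosen sufficiently negative and then
$\delta$ is small. Cutting $Y$ off far out, we get for large $k$ a negative
direction on each of the $2N$ strands, with disjoint supports. So $\sigma$ has
index at least $2N$.

Now subtract from $f$ a small multiple of $y^2$, cut off to the region where
$f>0$. This keeps $\sigma$ geodesic and strictly lowers its eigenvalues, so we
can make $\sigma$ nondegenerate. We have obtained a) with an arbitrarily small
$f\ge0$ supported in the boxes.

\vskip1mm
{\it Many geodesics of bounded length.}
Take two more boxes of the same kind, around $\vartheta<\vartheta'<\vartheta+1$.
For small $y$, join the arcs with data $(\vartheta+y\mp k,\ \vartheta'-y\mp k)$ in
$F^\pm$ and round off the corners. This gives a family of disjoint simple closed
curves. By \eqref{e:asym} and \eqref{e:asym-}, they foliate the central parts of
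the two boxes and converge there smoothly to the leaves.

Let $f$ be a small bump function that is constant along the orthogonal
trajectories of these curves for small $y$. Add to it the integral of their
geodesic curvature along these trajectories, cut off in $y$. For large $k$ we have
$f\ge0$, and all the curves with $y$ small are geodesics of $e^{2f}g$. Fix
$L\ge N$ greater than their length. Pick more than $\Theta(L)$ of them and make
each one nondegenerate as before. This gives b).

\vskip1mm
{\it Conclusion.}
Let $f\ge0$ be the sum of the functions from the last two steps, and consider
$e^{2f}g_m$. For large $n$ it satisfies a) and b), which are open conditions. The
curve $\gamma_n$ misses the support of $f$, so it is still shortest and
degenerate, and its length exceeds $N$. Make it a cusp as in the first part of
the proof of Lemma \ref{l:spiral}. Then apply Proposition \ref{p:KS} with
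$\sigma=\gamma_n$. This gives c), and $\gamma_n$ remains a cusp.
\end{proof}

Theorem \ref{t:main} is the case $k=2$ of the following.

\begin{Thm} \label{t:precise}
Let $k\ge2$. For a $k$-parameter family $g_\tau$, let $Z\subset\RR^k$ be the
closure of the set of $\tau$ for which $g_\tau$ is degenerate. Then $Z$ is
nonempty for all families in a nonempty open set. For a generic family, $Z$ has
no isolated points and $g_\tau\in\cap_N\cG_N$ for all $\tau$ in a residual subset
of $Z$.

Each such $g_\tau$ is Kupka-Smale and has simple closed geodesics of arbitrarily
large index. For arbitrarily large $L$, it has more than $\Theta(L)$ simple closed
geodesics of length less than $L$.
\end{Thm}

\begin{proof}
Say that a cusp $c$ of $g_{\tau_0}$ is {\it transversal} if
$(y,\tau)\mapsto(W',W'',W''')$ is a submersion at $(0,\tau_0)$. For every nearby
family this map then has a nearby zero. There $W$ has a single critical point,
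since $W''''>0$. As shortest curves lie near $c$, this critical point is again a
transversal cusp.

Any cusp can be made transversal by a small change of the family that does not
change $g_{\tau_0}$. Indeed, take $\tau_0=0$ and multiply $g_\tau$ by
$\exp(\epsilon\,\chi\,(\tau_1y+\tau_2y^2))$, where $\chi\ge0$ is a cutoff function
near a point of $c$. This adds $\epsilon$ times an invertible triangular matrix to
$\partial(W',W'')/\partial(\tau_1,\tau_2)$. Also
$\partial_y(W',W'',W''')=(0,0,W'''')$. So the cusp is transversal for all small
$\epsilon\ne0$.

Let $D$ range over a countable base of open balls in $\RR^k$. Let $\cO_{D,N}$ be
the set of families having a transversal cusp at some $\tau\in D$ with
$g_\tau\in\cG_N$. This set is open. By Proposition \ref{p:main}, multiplying the
whole family by the conformal factor, its closure contains every family that has
a degenerate metric with parameter in $D$.

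A generic family lies on the boundary of no $\cO_{D,N}$. For such a family, each
$D$ that meets $Z$ contains a point of $Z$ with $g_\tau\in\cG_N$. Hence
$\{\tau\in Z : g_\tau\in\cG_N\}$ is open and dense in $Z$ for every $N$. An
isolated point of $Z$ would be degenerate and lie in every $\cG_N$. This is
impossible, because a degenerate metric lies in $\cB_N$ for large $N$. By Baire's
theorem, the residual subset is therefore uncountable whenever $Z$ is nonempty.
Its metrics lie outside $\cup_N\cB_N$, so they are Kupka-Smale.

It remains to exhibit one degenerate metric, for then the open sets $\cO_{D,N}$
are nonempty. Give $F$ a metric of nonpositive curvature with strictly convex
boundary that contains a flat cylinder around an essential curve, and extend it
to $M$. The closed geodesics of the cylinder are shortest and degenerate.
\end{proof}

\end{document}
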